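\documentclass[notitlepage, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PB}{\mathbb P}
\newcommand{\nk}{\binom{v}{k}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of the Asymptotic Formula for the Number of Balanced Incomplete Block Design Incidence Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Montgomery's asymptotic formula for the number of incidence matrices of balanced incomplete block designs. One identity, about signed sums of at most four terms, supplies coordinates in which the associated random walk is strongly aperiodic. The same identity reduces the covariance determinant to the trivial case of block size two. No lattice index or eigenvalue has to be computed.
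\end{abstract}

\section{Introduction}

Montgomery \cite{montgomery} counted the incidence matrices of balanced incomplete block designs (BIBDs) asymptotically, for a fixed number of points, a fixed block size, and a growing number of blocks. Following de Launey and Levin \cite{wdl_levin}, he treated the columns of a matrix as the steps of a random walk. We keep that model, and show that almost all of the work disappears when the walk is written in suitable coordinates.

\begin{defn}
Let $V = V_{v,k}$ be the set of vectors in $\{0,1\}^v$ whose entries sum to $k$. A $v \times t$ matrix with columns in $V$ is a \emph{BIBD incidence matrix} if all pairs of distinct rows have the same positive inner product. The number of such matrices is denoted by $\Psi_{v,k,t}$.
\end{defn}

By double counting, the rows of such a matrix have sum $t\frac kv$ and pairwise inner product $t\frac{k(k-1)}{v(v-1)}$. We call $t$ \emph{admissible} if both numbers are integers.

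\begin{thm}[Montgomery] \label{main}
Fix $v$ and $k$ with $k \geq 2$ and $v-k \geq 2$. Put $d = \binom v2$ and
\[ f(v,k) = 2 \left( \frac{(k-1)(v-k-1)}{v-3} \right)^{d-v} \left( \frac{k(v-k)}{v-2} \right)^{d-1} \left( \frac{1}{v(v-1)} \right)^{d}. \]
As $t \to \infty$ through admissible values,
\[ \Psi_{v,k,t} = [1+o(1)] \frac{\nk^t}{\sqrt{(2\pi t)^{d-1} f(v,k)}}. \]
\end{thm}

The walk in \cite{montgomery} records the $d$ products $y_a y_b$ of the entries of each column $\vec y$. It is degenerate and periodic, and Montgomery notes the difficulty of converting it to a strongly aperiodic walk. The closest other result is that of Kuperberg, Lovett, and Peled \cite[Theorem 1.4]{klp}, who count designs without repeated blocks. That setting forces $t \leq \nk$, so their count does not contain Theorem \ref{main}. One can also assemble a proof of Theorem \ref{main} from a general local limit theorem, the existence of integral designs \cite{gj}, Wilson's diagonal form for inclusion matrices \cite{wilson}, and the eigenvalues of the Johnson scheme. We use none of these results. Our only outside tools are elementary linear algebra, Fourier inversion, and dominated convergence.

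Our walk records $d-1$ monomials of degree one and two. These are the standard monomials of Frankl \cite{frankl} and Bier \cite{bier} (see also \cite{hr}), and Lemma \ref{integrality} is a form of Bier's unimodularity theorem. We pair each monomial with a product of differences of variables. Such products are classical in the theory of null designs \cite{gj,gll}, and their triangularity and orthogonality properties can be found in Filmus \cite[Sections 2 and 3]{filmus}, who attributes the basis they form to Frankl and Graham. A four-term sum of the same kind occurs in \cite[Section 2]{montgomery}, where the idea is credited to de Launey. Our contribution is the observation that this one pairing gives both the aperiodicity of the walk and, by comparison with $k=2$, the constant $f(v,k)$.

Section \ref{S:coordinates} constructs the walk, and Section \ref{S:determinant} shows that its covariance determinant is $f(v,k)$. Section \ref{S:proof} deduces Theorem \ref{main}, and Section \ref{S:conclusion} compares the argument with the earlier ones.

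\section{Coordinates for the Random Walk} \label{S:coordinates}

Throughout, $k \geq 2$ and $v-k \geq 2$, and $\E$ denotes the average over $\vec y \in V$. For multilinear polynomials $g$ and $h$ in $y_1, \dots, y_v$, let $\langle g,h \rangle$ be the dot product of their coefficient vectors. This number does not depend on $k$.

\begin{defn}
A \emph{switch} of degree $j \in \{0,1,2\}$ is a polynomial $q = \prod_{r=1}^j (y_{a_r} - y_{b_r})$ whose $2j$ indices are distinct. It is nonzero at $\vec y \in V$ exactly when $\vec y$ has a single $1$ in each pair of positions $\{a_r,b_r\}$. Grouping these vectors by their other $v-2j$ coordinates divides them into
\[ n_j = \binom{v-2j}{k-j} \geq 1 \]
classes of size $2^j$, which we call the \emph{cubes} of $q$.
\end{defn}

\begin{lemma} \label{identity}
Let $q$ be a switch of degree $j$, let $C$ be one of its cubes, and let $g$ be multilinear of degree at most $j$. Then
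\[ \sum_{\vec y \in C} q(\vec y) g(\vec y) = \langle q,g \rangle, \qquad \text{and hence} \qquad \sum_{\vec y \in V} q(\vec y) g(\vec y) = n_j \langle q,g \rangle. \]
\end{lemma}

\begin{proof}
We may assume that $g$ is a monomial. Suppose that for some $r$ it contains neither $y_{a_r}$ nor $y_{b_r}$. Then $g$ does not occur in $q$. The sum over $C$ also vanishes, since exchanging these two coordinates permutes $C$, fixes $g$, and negates $q$. Otherwise, since $\deg g \leq j$, the monomial $g$ consists of exactly one variable from each factor of $q$. It is then nonzero at just one vector of $C$, and the value of $q$ there is the coefficient of $g$ in $q$.
\end{proof}

The following table pairs certain monomials $p$ with switches $q$ of the same degree.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
p & q & \text{range} & \text{number of pairs} \\ \hline
1 & 1 & & 1 \\
y_a & y_a - y_1 & 2 \leq a \leq v & v-1 \\
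y_a y_b & (y_a - y_1)(y_b - y_2) & 3 \leq a < b \leq v & \binom{v-2}{2} \\
y_2 y_b & (y_2 - y_1)(y_b - y_3) & 4 \leq b \leq v & v-3
\end{array}
\]
There are $d$ pairs in all. Label them $(p_0,q_0), \dots, (p_{d-1},q_{d-1})$ from top to bottom, in any order within a row. No monomial containing $y_1$ is listed, and neither is $y_2y_3$. So the only listed monomial other than $p_m$ that can occur in $q_m$ is the term $y_2y_a$ of a switch in the third row, and it is listed later. Thus
\begin{equation} \label{triangular}
\langle q_m,p_m \rangle = 1, \qquad \langle q_m,p_\ell \rangle = 0 \quad \text{for } \ell < m.
\end{equation}
Degrees do not decrease along the list, so Lemma \ref{identity} applies to $q = q_m$ and $g = p_\ell$ whenever $\ell \leq m$.

\begin{lemma} \label{integrality}
If a real linear combination $\sum_\ell c_\ell p_\ell$ is integer-valued on $V$, then every $c_\ell$ is an integer.
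\end{lemma}

\begin{proof}
If not, take the largest $m$ with $c_m \notin \Z$. Then $g = \sum_{\ell \leq m} c_\ell p_\ell$ is also integer-valued on $V$. For any cube $C$ of $q_m$, \eqref{triangular} and Lemma \ref{identity} give $c_m = \langle q_m,g \rangle = \sum_{\vec y \in C} q_m(\vec y) g(\vec y) \in \Z$, a contradiction.
\end{proof}

\begin{cor} \label{bases}
Let $\mathcal F$ be the space of functions on $V$ given by multilinear polynomials of degree at most two. The products $y_ay_b$ with $a<b$ form a basis of $\mathcal F$, and so do $p_0, \dots, p_{d-1}$.
\end{cor}

\begin{proof}
The $d$ products span $\mathcal F$, because $(k-1)y_a = \sum_{b \neq a} y_ay_b$ and $k = \sum_a y_a$ on $V$. The $d$ functions $p_m$ are linearly independent, because a nontrivial relation could be scaled to have a coefficient $\frac12$, contrary to Lemma \ref{integrality}.
\end{proof}

\begin{defn}
Let $Z(\vec y) = (p_1(\vec y), \dots, p_{d-1}(\vec y))^T \in \Z^{d-1}$, with mean $\vec\mu = \E[Z]$ and covariance matrix $\Sigma$. Our random walk is $X_t = Z(\vec y^{(1)}) + \dots + Z(\vec y^{(t)})$, where the $\vec y^{(r)}$ are independent and uniform in $V$.
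\end{defn}

\begin{prop} \label{count}
For every $t \geq 1$, we have $\Psi_{v,k,t} = \nk^t \, \PB(X_t = t\vec\mu)$.
\end{prop}

\begin{proof}
In the matrix with columns $\vec y^{(1)}, \dots, \vec y^{(t)}$, the inner products of the $d$ pairs of rows add up to $t\binom k2$. So it is a BIBD incidence matrix exactly when each of them equals $t\binom k2/d = t\,\E[y_ay_b]$, that is, when
\[ \sum_{r=1}^t g(\vec y^{(r)}) = t\,\E[g] \]
for every product $g = y_ay_b$ with $a<b$. This condition is linear in $g$, so by Corollary \ref{bases} we may test it on the $p_m$ instead. It always holds for $p_0 = 1$, and for the remaining $p_m$ it says that $X_t = t\vec\mu$.
\end{proof}

\section{The Covariance Determinant} \label{S:determinant}

We find $\det(\Sigma)$ up to a factor depending only on $v$, and then read off that factor at $k=2$.

\begin{lemma} \label{determinant}
We have $\det(\Sigma) = f(v,k)$.
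\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the $\nk \times d$ matrices whose columns list the values on $V$ of the $p_m$ and the $q_m$, respectively. Put
\[ N = n_0\, n_1^{v-1} n_2^{d-v}, \qquad \gamma = \det \big( \langle q_m,q_\ell \rangle \big)_{0 \leq m,\ell < d}, \]
and note that $\gamma$ does not depend on $k$.

By Lemma \ref{identity} and \eqref{triangular}, the matrix $Q^TP$ is triangular with diagonal entries $n_{\deg q_m}$, so $\det(Q^TP) = N$. By the same lemma, $(Q^TQ)_{m\ell} = n_{\deg q_m} \langle q_m,q_\ell \rangle$. (If the two degrees differ, apply the lemma to the switch of larger degree to see that both sides are zero.) Hence $\det(Q^TQ) = N\gamma$. Corollary \ref{bases} gives $Q = PA$ for a square matrix $A$, so
\[ \det(P^TP)\det(Q^TQ) = \det(P^TP)^2 \det(A)^2 = \det(Q^TP)^2. \]
Dividing by $N$ yields
\begin{equation} \label{gram}
\gamma \det(P^TP) = N.
\end{equation}

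Since $v \geq 4$, we may apply \eqref{gram} with the same $v$ and with $k=2$. In that case $P$ is a square integer matrix. It is invertible by Corollary \ref{bases}, and $P^{-1}$ sends integer vectors to integer vectors by Lemma \ref{integrality}. Thus $\det(P) = \pm 1$. As $(n_0,n_1,n_2) = (d,v-2,1)$ when $k=2$, we obtain $\gamma = d(v-2)^{v-1}$.

Now return to general $k$. Because $p_0 = 1$ and $n_0 = |V|$, we have
\[ \frac{1}{n_0} P^TP = \begin{bmatrix} 1 & \vec\mu^{\,T} \\ \vec\mu & \Sigma + \vec\mu\,\vec\mu^{\,T} \end{bmatrix}, \]
and clearing the first column shows that this matrix has determinant $\det(\Sigma)$. By \eqref{gram},
\begin{align*}
\det(\Sigma) &= \frac1\gamma \left( \frac{n_1}{n_0} \right)^{v-1} \left( \frac{n_2}{n_0} \right)^{d-v} \\
&= \frac{2}{v(v-1)} \left( \frac{k(v-k)}{v(v-1)(v-2)} \right)^{v-1} \left( \frac{k(k-1)(v-k)(v-k-1)}{v(v-1)(v-2)(v-3)} \right)^{d-v} = f(v,k). \qedhere
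\end{align*}
\end{proof}

\section{Proof of Main Theorem} \label{S:proof}

What remains is the textbook local limit argument (compare \cite[Section 7]{spitzer}), which we give in full.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi(\vec\theta) = \E[e^{i\vec\theta \cdot (Z - \vec\mu)}]$ and $B = [-\pi,\pi]^{d-1}$. If $|\Phi(\vec\theta)| = 1$, then there is a constant $\alpha$ such that $(\alpha + \vec\theta \cdot Z)/(2\pi)$ is integer-valued on $V$, and Lemma \ref{integrality} gives $\vec\theta \in 2\pi\Z^{d-1}$. Thus $|\Phi| < 1$ on $B \setminus \{\vec 0\}$. Taylor expansion gives
\begin{equation} \label{taylor}
\Phi(\vec\theta) = 1 - \tfrac12 \vec\theta^{\,T} \Sigma \vec\theta + O(|\vec\theta|^3),
\end{equation}
and the covariance matrix $\Sigma$ is positive definite because $f(v,k) > 0$. So $(1 - |\Phi(\vec\theta)|)/|\vec\theta|^2$ has a positive lower bound $c$ on $B \setminus \{\vec 0\}$, by \eqref{taylor} near the origin and by compactness elsewhere. It follows that $|\Phi(\vec\theta)| \leq e^{-c|\vec\theta|^2}$ on $B$.

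Each coordinate of $\vec\mu$ is $\frac kv$ or $\frac{k(k-1)}{v(v-1)}$, so $X_t - t\vec\mu \in \Z^{d-1}$ for admissible $t$. For these $t$, Fourier inversion and the substitution $\vec\theta = \vec u/\sqrt t$ give
\[ t^{(d-1)/2}\, \PB(X_t = t\vec\mu) = \frac{1}{(2\pi)^{d-1}} \int_{\sqrt t B} \Phi(\vec u/\sqrt t)^t \ud \vec u. \]
The integrand has modulus at most $e^{-c|\vec u|^2}$, and by \eqref{taylor} it tends pointwise to $e^{-\frac12 \vec u^T \Sigma \vec u}$. By dominated convergence, the right side tends to
\[ \frac{1}{(2\pi)^{d-1}} \int_{\R^{d-1}} e^{-\frac12 \vec u^T \Sigma \vec u} \ud \vec u = \frac{1}{\sqrt{(2\pi)^{d-1} \det(\Sigma)}}. \]
The theorem now follows from Proposition \ref{count} and Lemma \ref{determinant}.
\end{proof}

\section{Conclusion} \label{S:conclusion}

A proof in the coordinates $y_ay_b$ has three separate combinatorial tasks. It must find the index of the lattice generated by the differences of the steps, show that the target lies in the correct coset of that lattice, and evaluate a minor of the covariance matrix. In \cite{montgomery}, the first two are handled by classifying the $(k-1)^{v-1}$ lines on which the characteristic function has modulus one and summing its phases over them. The third is handled by repeated use of the Woodbury identity. Appealing to \cite{gj,wilson} and the Johnson scheme shortens the write-up, but the three tasks remain.

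In our coordinates the first two tasks reduce to the three-line proof of Lemma \ref{integrality}, after which admissibility is just the statement that $t\vec\mu$ is an integer vector. The third is settled by the same identity and the same triangular list, without evaluating a single covariance. The one nontriangular determinant, $\gamma$, is a product of Gram determinants of Specht modules. These are known \cite{jm}, but the case $k=2$ supplies the value directly.

Finally, the proof extends to designs of any strength $s$ with $1 \leq s \leq \min(k,v-k)$, in which every $s$ rows are simultaneously $1$ in the same number of columns. Take $d = \binom vs$ and list the monomials $y_{a_1} \cdots y_{a_j}$ with $j \leq s$, $a_1 < \dots < a_j$, and $a_r \geq 2r$ for all $r$. By the ballot theorem, $e_j = \binom vj - \binom{v}{j-1}$ of them have degree $j$. Pair each with $\prod_r (y_{a_r} - y_{b_r})$, where $b_r$ is the $r$th smallest index outside $\{a_1, \dots, a_j\}$. Since $b_r < a_r$, ordering by increasing degree and then by decreasing index sum gives \eqref{triangular}. The monomials of degree $s$ span the analogue of $\mathcal F$, because $(k-|S|)y_S = \sum_{b \notin S} y_Sy_b$ on $V$ for $y_S = \prod_{a \in S} y_a$. The rest is unchanged, with $k=s$ in place of $k=2$. So the formula of Theorem \ref{main} holds with $f(v,k)$ replaced by
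\[ \nk^{-d} \prod_{j=0}^s \left[ \binom{v-2j}{k-j} \Big/ \binom{v-2j}{s-j} \right]^{e_j}, \]
for those $t$ with $t\binom kj/\binom vj \in \Z$ for all $j \leq s$. The same product appears in the count of designs without repeated blocks in \cite[Theorem 1.4]{klp}.

\end{document}
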